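\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{H_{\mathrm p}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\HD}{H_{\mathrm D}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\Vd}{V_{\mathrm{darw}}}
\newcommand{\Zb}{\bar Z}
\newcommand{\pol}{\mathbf{e}_\lambda}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Err}{Err}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Quasi-static Limit in\\
Nonrelativistic Quantum Electrodynamics}
\author{Claude}
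\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ charges of spin $1/2$ be coupled to the quantized Maxwell field, with
an ultraviolet but no infrared cutoff. Tenuta showed that, for masses of order
$\e^{-2}$ and times of order $\e^{-1}$, certain dressed $M$-photon subspaces
are almost invariant, and that inside them the particles follow the Darwin
Hamiltonian.

We give a short proof. The effective dynamics come from one algebraic identity
for an explicit operator, the Duhamel formula, and the orthogonality of states
with different photon numbers. The argument shows that the same dynamics hold
for undressed states, and for $M\geq1$ it improves the error at fixed time from
$\e^{3/2}$ to $\e^2\log\e^{-1}$.

The radiated wave function is obtained from the same identity.
\end{abstract}

\section{Introduction}

Charges that move slowly compared with light radiate very little, and the field
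they carry can be traded for instantaneous forces: the Coulomb force at leading
order and the Darwin correction at order $(v/c)^2$. For the Pauli-Fierz model
this picture was turned into a theorem by Tenuta \cite{Ten}. Our aim is to prove
that theorem by a much shorter route. No result of \cite{Ten}, or of its
companion \cite{TeTe}, is used.

The state space is $\HH=\HH_{\mathrm p}\otimes\FF$. Here
$\HH_{\mathrm p}=L^2(\R^3\times\mathbb Z_2)^{\otimes N}$, and $\FF$ is the
symmetric Fock space over $L^2(\R^3\times\mathbb Z_2)$, with vacuum $\Omega$. We
write $Q_M$ and $Q_{\leq L}$ for the projections on exactly $M$ and on at most
$L$ photons, and $Q_M^\perp=1-Q_M$. Put $\omega=|k|$, $\kappa=k/|k|$,
$\Hf=\dG(\omega)$ and $\Phi(g)=(a(g)+a^*(g))/\sqrt2$. Given real orthonormal
polarization vectors $\pol(k)\perp k$, $\lambda=1,2$, let
\[
\hat\varphi=(2\pi)^{-3/2}\,1_{|k|\leq\Lambda},\qquad
f=\hat\varphi\,\omega^{-1/2}\,\pol,\qquad v_j=e^{-ik\cdot x_j}f .
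\]
Particle $j$ has charge $e_j$, mass $\e^{-2}m_j$ and Pauli matrices
$\boldsymbol\sigma_j$. With $q_j=e_j/m_j$ and $p_j=-i\e\nabla_j$, the
Hamiltonian is
\begin{equation}\label{H}
H=H_0+\e h_1+\e^2h_2,\qquad H_0=\Hp+\Hf,\qquad
\Hp=\sum_j\frac{p_j^2}{2m_j}+V,
\end{equation}
where
\begin{gather*}
V=\frac12\sum_{j,l}e_je_l\int dk\,\frac{|\hat\varphi|^2}{\omega^2}\,
e^{ik\cdot(x_j-x_l)},\qquad h_1=-\sum_jq_j\,\Phi(v_j)\cdot p_j,\\
h_2=\sum_j\Big(\frac{q_j}{2}\,\boldsymbol\sigma_j\cdot\Phi(ik\times v_j)
+\frac{e_j^2}{2m_j}:\!\Phi(v_j)^2\!:\Big).
\end{gather*}

\subsection{The limit $m\to\infty$}

The effective Hamiltonian for the particles is $\Heff=\Hp+\e^2\Vd$, with
\[
\Vd=-\frac12\sum_{j,l}q_jq_l\,p_j\cdot\mathcal K(x_j-x_l)\,p_l,\qquad
\mathcal K(y)=\int dk\,\frac{|\hat\varphi|^2}{\omega^2}\,e^{ik\cdot y}
(1-\kappa\otimes\kappa).
\]
The order of the factors in $\Vd$ is immaterial, since $\mathcal K$ is
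divergence free. We put $\HD=\Heff+\Hf$ and
\[
U_t=e^{-itH/\e},\qquad D_t=e^{-it\HD/\e},\qquad E_t=e^{-it\Heff/\e}.
\]

We use the dressed subspaces of \cite{Ten} without change. They depend on a
parameter $\sigma=\sigma(\e)$, of which we ask
\begin{equation}\label{sigma}
0<\sigma\leq\e^2,\qquad \gamma:=\e\ell\to0\ \text{ as }\e\to0,\qquad
\text{where }\ell:=\sqrt{\log\sigma^{-1}}.
\end{equation}
This is weaker than the condition in \cite{Ten}. Let $\hat\varphi_\sigma$,
$v_{j,\sigma}$ and $H^\sigma$ be obtained by restricting $\hat\varphi$ to
$|k|>\sigma$, and let
\begin{equation}\label{T}
T=i\sum_jq_j\,\Phi_j\cdot p_j,\qquad \Phi_j=\Phi(iv_{j,\sigma}/\omega).
\end{equation}
Fix an integer $L$ and a real $\zeta\in C_0^\infty(\R)$. With
$T_L=Q_{\leq L}TQ_{\leq L}$, $Z=\zeta(H^\sigma)$ and $\Zb=1-Z$, define
\begin{equation}\label{U}
B=T_L-\Zb T_L\Zb,\qquad \UU=(1+\e B)(1-\e^2B^2)^{-1/2},\qquad
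P_M=\UU^*Q_M\UU .
\end{equation}
As in \cite[lemma 5 and theorem 4]{Ten}, the results concern states below these
cutoffs: we take $M<L$ and $\chi\in C_0^\infty(\R)$ with $\zeta\chi=\chi$.
Throughout, $\e$ is small enough and $t\in\R$ is arbitrary. Constants may depend
on the model and on $\chi,\zeta,L,M$, but not on $\e$, $\sigma$ or $t$.

\begin{theorem*}[see theorem \ref{thm:inv}]
With $C$ independent of $L$ and $M$,
\begin{equation}\label{inv}
\norm{[U_t,P_M]\chi(H)}\leq C\sqrt{L+1}\,|t|\,\e\sqrt{\log\sigma^{-1}} .
\end{equation}
\end{theorem*}

For fixed $L$ this is corollary 2 of \cite{Ten}, and the choice $L=M+2$ gives
the growth $\sqrt{M+1}$ displayed there. The main result is the following.

\begin{theorem*}[see theorem \ref{thm:main}]
Let $S$ be a bounded operator on $\HH_{\mathrm p}$, let $\rho_0\geq0$ be of
trace class on $\HH$, and let $\rho=P_M\chi(H)\rho_0\chi(H)^*P_M$. Then
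\begin{multline}\label{main}
\Big|\Tr_{\HH}\big((S\otimes1)\,U_t\rho\,U_t^*\big)
-\Tr_{\HH_{\mathrm p}}\big(S\,E_t(\Tr_{\FF}\rho)E_t^*\big)\Big|\\
\leq C\norm S\,(\Tr\rho_0)\;\e^2\log\sigma^{-1}\,
\big(1-\delta_{M0}+|t|+t^2\big).
\end{multline}
\end{theorem*}

\begin{remark}\label{rem:compare}
The form of $\rho$ makes quantitative the hypothesis of \cite{Ten} that $\rho$
lives on the range of $P_M\chi(H)$. The error stated in the introduction of
\cite{Ten} is
\begin{equation}\label{old}
\Or(\e^{3/2}|t|)(1-\delta_{M0})+\Or\big(\e^2\log\sigma^{-1}(|t|+t^2)\big).
\end{equation}
For $M=0$ this coincides with \eqref{main}. For $M\geq1$ and $|t|\geq t_0$, with
any fixed $t_0>0$, \eqref{main} gives \eqref{old} without its first term.

In two respects the printed statement goes further, and in both it is false.
For $M\geq1$, \eqref{old} does not hold uniformly as $t\to0$. Also, theorem 6 of
\cite{Ten} repeats \eqref{old} with $\sqrt{\log\sigma^{-1}}$ in place of
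$\log\sigma^{-1}$, whereas the full logarithm is necessary. Counterexamples are
given in appendix \ref{app}.
\end{remark}

At fixed $t$ the dressing plays no role in \eqref{main}. Theorem \ref{thm:bare}
gives the same dynamics, with error $\Or(\e^2\log\e^{-1}(1+t^2))$, for bare
$M$-photon states of bounded energy.

To describe the radiation, let
$\ddot{\mathcal D}(s)=-e^{is\Hp/\e}\sum_jq_j\nabla_jV\,e^{-is\Hp/\e}$. This is
the second derivative of the dipole moment $\sum_je_jx_j$ in the Heisenberg
picture of $\Hp$. The energy norm $\norm\cdot_1$ is defined in section
\ref{prelim}.

\begin{theorem*}[see theorem \ref{thm:rad}]
Let $\Psi\in\HH$ and $\psi=\langle\Omega,\chi(H_0)\Psi\rangle_{\FF}$. Then
$\Psi_{\mathrm{rad}}(t)=(1-P_0)U_tP_0\chi(H)\Psi$ differs from the one-photon
state
\begin{equation}\label{rad}
-\frac{\e}{\sqrt2}\,\frac{\hat\varphi_\sigma(k)}{|k|^{3/2}}\,e^{-it\Hp/\e}
\int_0^tds\,e^{i(s-t)|k|/\e}\,\pol(k)\cdot\ddot{\mathcal D}(s)\psi
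\end{equation}
by at most $C\e^2\log\sigma^{-1}(1+t^2)\big(\norm\Psi+\sum_j\norm{x_j\psi}_1\big)$
in norm.
\end{theorem*}

\begin{remark}
On bounded time intervals, Egorov's theorem \cite{Ro} says that
$\ddot{\mathcal D}(s)$ is the Weyl quantization of the classical quantity
$\sum_je_j\ddot x_j^{cl}(s)$, up to $\Or(\e)$ in norm. This substitution changes
\eqref{rad} by $\Or(\e\gamma)$. It yields corollary 3 of \cite{Ten}, with
misprints in the phases and in the weights of the dipole moment corrected. A
position moment of $\psi$ enters the proof in \cite{Ten} as well. For this
corollary we do not claim an error that vanishes as $t\to0$.
\end{remark}

\subsection{Method of proof and related work}

The proof in \cite{Ten} follows the treatment of the Nelson model in
\cite{TeTe}, which adapts space-adiabatic perturbation theory \cite{Te2}. One
passes to the dynamics of $H^\sigma$, expands $\UU H^\sigma\UU^*$ to second
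order, removes the cutoffs by energy localization lemmas, and estimates the
unwanted terms one at a time as oscillatory integrals.

Our proof of \eqref{main} has none of these steps. It rests on two observations.
First, a particle observable does not connect different photon numbers, so an
error of size $\gamma$ outside the $M$-photon sector costs only $\gamma^2$.
Terms that change the photon number therefore need not be removed, and at fixed
$t$ all we need to know about $\UU$ is that $\UU=1+\Or(\gamma)$. Second, the one
unwanted term that preserves the photon number is the commutator of $\Hf$ with a
bounded operator, so it can be removed exactly.

The generator $T$ and the commutator that produces $\Vd$ are taken from
\cite{Ten}. The vanishing of off-diagonal terms in the trace is used in the last
step of that paper, and here we use it from the start. Our intertwining operator
is a truncated transformation of Schrieffer-Wolff type \cite{ScWo}. Comparing
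two evolutions through such an operator is a standard adiabatic argument
\cite{Ka1}, with gapless versions in \cite{AvEl,Te1}. The commutator equation in
lemma \ref{lem:X} is solved by Friedrichs' $\Gamma$-operation \cite{Fr}, and the
bound on the solution is an instance of Kato smoothness \cite{Ka2}.

The classical counterpart of \eqref{main} is due to Kunze and Spohn \cite{KuSp},
and massive photons are discussed in \cite[section 20.2]{Sp}. For a scalar
field, radiation from prescribed sources is studied in \cite{KeTe}, and bare
initial states are treated in \cite{CaMi} in the different limit of a fast
field.

Section \ref{prelim} fixes a notation for estimates. The intertwining operator
is built in section \ref{construction}, and it gives the effective dynamics in
section \ref{effective}. Section \ref{dressed} deduces the three theorems above.

\section{Preliminary facts}\label{prelim}

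Let $R=1+\sum_jp_j^2/2m_j+\Hf$. For $n\in\R$, let $\HH^n$ be the space with norm
$\norm\Psi_n=\norm{R^{n/2}\Psi}$. We say that an operator $A$ is $\Or(\delta)$
\emph{of order} $r$ if, for every $n$,
\[
\norm{A\Psi}_n\leq C_n\,\delta\,\norm\Psi_{n+r}\qquad\text{for }\e<\e_n .
\]
When no order is mentioned, some fixed $r$ is meant. For vectors, $\Or(\delta)$
refers to the norms $\norm\cdot_n$. Each proof below uses only finitely many
values of $n$.

In a product the sizes multiply and the orders add. Taking adjoints preserves
both. By duality and interpolation, it suffices to check the definition for $A$
and $A^*$ with $n=0,2,4,\dots$. For example, $p_j$ is $\Or(1)$ of order $1$, and
$V$ and $\mathcal K$ are $\Or(1)$ of order $0$, because they are bounded with
all their derivatives.

\subsection{Field operators}

We take $a(g)$ antilinear in $g$, so that (see \cite[section X.7]{ReSi})
\begin{equation}\label{ccr}
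[\Phi(g),\Phi(g')]=i\operatorname{Im}\langle g,g'\rangle,\qquad
[\Hf,i\Phi(g)]=\Phi(i\omega g).
\end{equation}

\begin{lemma}\label{lem:field}
Let $g$ be supported in $|k|\leq\Lambda$, let $g_j=e^{-ik\cdot x_j}g$, and let
$a^\sharp$ be $a^*$ or $a$. Then $a^\sharp(g_j)$ is
$\Or(\norm g+\norm{\omega^{-1/2}g})$ of order $1$, and $a^\sharp(g_j)Q_{\leq L}$
is $\Or(\sqrt{L+1}\,\norm g)$ of order $0$.
\end{lemma}

\begin{proof}
For $n=0$ these are the usual bounds of $a^\sharp$ by $(\Hf+1)^{1/2}$ and by the
square root of the photon number, applied at fixed $x$. With upper signs for
$a^*$,
\begin{equation}\label{comm}
[p_l,a^\sharp(g_j)]=\mp\e\,\delta_{jl}\,a^\sharp(kg_j),\qquad
[\Hf,a^\sharp(g_j)]=\pm a^\sharp(\omega g_j).
\end{equation}
For even $n$, move $R^{n/2}$ to the right of $a^\sharp(g_j)$. We get operators
of the same kind, with $g$ multiplied by bounded functions, followed by
monomials in $p$ and $\Hf$ of order at most $n$. The case $n=0$ then applies.
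\end{proof}

\subsection{The Hamiltonians}

By lemma \ref{lem:field}, $h_1$ and $h_2$ are $\Or(1)$ of order $2$, and so is
$\Vd$. Restricting $\hat\varphi$ to $|k|>\sigma$ changes $V$ and $\mathcal K$ by
$\Or(\sigma)$. Hence each $G\in\{H,H^\sigma,\HD,H_0\}$ equals $H_0$ plus a
symmetric operator that is $\Or(\e)$ of order $2$.

\begin{lemma}\label{lem:dyn}
Each such $G$ is self-adjoint on $\HH^2$, and $e^{i\tau G}$ is $\Or(1)$ of order
$0$, uniformly in $\tau$. If $\xi\in C_0^\infty(\R)$, then $\xi(G)$ is $\Or(1)$
of every order, positive or negative. For any two such Hamiltonians,
\begin{equation}\label{diff}
e^{i\tau G}-e^{i\tau G'}=\Or(\e|\tau|),\qquad \xi(G)-\xi(G')=\Or(\e).
\end{equation}
\end{lemma}

\begin{proof}
Write $G+1+c=(R+c)+V+\Or(\e)$. On $\HH^n$, the operator $(V+\Or(\e))(R+c)^{-1}$
has norm at most $C_n(c^{-1}+\e)$, which is below $1/2$ for large $c$ and small
$\e$. So $G$ is self-adjoint, and $G+1+c:\HH^{n+2}\to\HH^n$ is invertible with
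uniform bounds. Given $m\in\mathbb N$, we can thus choose $c$ so that
$\norm{(G+1+c)^m\Psi}$ is equivalent to $\norm\Psi_{2m}$, uniformly in $\e$.
This proves the claims on $e^{i\tau G}$ and $\xi(G)$. The first part of
\eqref{diff} is the Duhamel formula. The second follows by integrating the first
against $\hat\xi(\tau)$.
\end{proof}

Since $e^{i\tau\Hf}$ is isometric on every $\HH^n$, also $E_t$ and
$e^{-it\Hp/\e}$ are $\Or(1)$ of order $0$.

\section{Construction of the intertwining operator}\label{construction}

\subsection{The formal procedure}

We want an operator $J=(1+\e J_1+\e^2J_2)Q_M$ that makes $HJ-J\HD$ small.
Commutators with $\Hp$ gain a factor $\e$, so the first order requires
$[\Hf,J_1]=-h_1$, which suggests $J_1=-T$. At second order, the term $T^2/2$
turns the product $-h_1T$ into the commutator $\frac12[T,h_1]$, which is the
Darwin term. All the remaining terms of second order change the photon number,
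except for
\[
W=\sum_j\frac{e_j^2}{2m_j}\,a^*(v_j)\cdot a(v_j),
\]
the diagonal part of $h_2$. We remove $W$ by solving $[\Hf,X]=-W$ and leave the
other terms in place.

\subsection{Rigorous definition}

From now on, estimates involving $T$, $K$ or $X$ refer to their restrictions to
states with at most a fixed number of photons, where the second bound of lemma
\ref{lem:field} applies.

\begin{lemma}\label{lem:T}
The operator $T$ is skew-symmetric and $\Or(\ell)$ of order $1$. Moreover,
\[
[\Hf,T]=h_1+\Or(\e^2),\qquad [\Hp,T]=\e K,\qquad
\tfrac12[T,h_1]=\Vd+\Or(\gamma),
\]
where
\[
K=\sum_jq_j\Big(-\Phi_j\cdot\nabla_jV+\frac1{2m_j}\sum_{\alpha,\beta}
\big\{p_j^\beta,\Phi(\kappa^\beta v^\alpha_{j,\sigma})\big\}\,p_j^\alpha\Big)
=\Or(\ell).
\]
\end{lemma}

\begin{proof}
Transversality gives $\Phi_j\cdot p_j=p_j\cdot\Phi_j$. The bounds on $T$ and $K$
follow from $\norm{v_{j,\sigma}/\omega}\leq C\ell$. By \eqref{ccr}, $[\Hf,T]$ is
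$h_1$ with $v_j$ replaced by $v_{j,\sigma}$, and
$\norm{v_j-v_{j,\sigma}}\leq C\sigma\leq C\e^2$. The formula for $K$ follows
from $[V,p_j]=i\e\nabla_jV$ and
$[p_j^\beta,\Phi_j^\alpha]=-i\e\,\Phi(\kappa^\beta v_{j,\sigma}^\alpha)$.

By \eqref{comm}, a commutator of a momentum with a field operator carries a
factor $\e$. Therefore
\[
[T,h_1]=-i\sum_{j,l,\alpha,\beta}q_jq_l\,[\Phi_j^\alpha,\Phi(v_l^\beta)]\,
p_j^\alpha p_l^\beta+\Or(\gamma).
\]
By \eqref{ccr}, the commutator in this sum is
\[
-i\operatorname{Re}\langle v^\alpha_{j,\sigma}/\omega,v_l^\beta\rangle
=-i\,\mathcal K_{\alpha\beta}(x_j-x_l)+\Or(\sigma).
\]
Hence $[T,h_1]=2\Vd+\Or(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:X}
There is an operator $X=\Or(1)$ that preserves the photon number, vanishes on
the range of $Q_0$, and satisfies $[H_0,X]=-W+\Or(\e)$.
\end{lemma}

\begin{proof}
For a one-photon state $g$, polar coordinates give
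\[
\langle e^{i\tau\omega}f^\alpha,g\rangle=\int_0^\Lambda dr\,e^{-i\tau r}
\tilde g(r),\qquad
\tilde g(r)=r^2\sum_\lambda\int_{S^2}d\kappa\,(f^\alpha g)(r\kappa,\lambda).
\]
Since $\omega f$ is bounded, the Cauchy-Schwarz inequality gives
$\norm{\tilde g}_{L^2(dr)}\leq C\norm g$. By Plancherel's theorem in $\tau$, the
integral
\[
b=\sum_\alpha\int_0^\infty d\tau\,
|e^{i\tau\omega}f^\alpha\rangle\langle e^{i\tau\omega}f^\alpha|
\]
converges weakly to a bounded operator, and
$b=1_{|k|\leq\Lambda}\,b\,1_{|k|\leq\Lambda}$. Conjugating $b$ with
$e^{is\omega}$ moves the lower limit of integration to $s$. Differentiating at
$s=0$ gives $i[\omega,b]=-\sum_\alpha|f^\alpha\rangle\langle f^\alpha|$. So
\[
X=i\sum_j\frac{e_j^2}{2m_j}\,\dG\big(e^{-ik\cdot x_j}\,b\,e^{ik\cdot x_j}\big)
\]
satisfies $[\Hf,X]=-W$.

On $M$ photons, $\norm{\dG(b)}\leq M\norm b$. Commuting the $j$th term of $X$
with $p_j$ or $\Hf$ replaces $b$ by $-\e[k,b]$ or $[\omega,b]$, which are again
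bounded and supported in $|k|\leq\Lambda$. As in lemma \ref{lem:field}, it
follows that $X=\Or(1)$. Since $[V,X]=0$, it also follows that
$[\Hp,X]=\Or(\e)$.
\end{proof}

We now define
\begin{equation}\label{J}
J=\big(1-\e T+\tfrac12\e^2T^2+\e^2X\big)Q_M,\qquad Y=\e^{-1}(HJ-J\HD).
\end{equation}
Because $T$ changes the photon number by one,
\begin{equation}\label{Jest}
J=Q_M+\Or(\gamma),\qquad Q_MJ=Q_M+\Or(\gamma^2).
\end{equation}

\begin{proposition}\label{prop:Y}
Let $F=h_2-W-K$. Then $Y=\e FQ_M+\Or(\gamma^2)$. In particular,
\begin{equation}\label{Yest}
Y=\Or(\gamma),\qquad Q_MY=\Or(\gamma^2).
\end{equation}
\end{proposition}

\begin{proof}
We have $\e Y=[H_0,J]+(\e h_1+\e^2h_2)J-\e^2J\Vd$. By lemmas \ref{lem:T} and
\ref{lem:X}, up to errors $\Or(\e\gamma^2)$,
\begin{align*}
[H_0,J]&\simeq\big(-\e h_1-\e^2K+\tfrac12\e^2(h_1T+Th_1)-\e^2W\big)Q_M,\\
(\e h_1+\e^2h_2)J&\simeq\big(\e h_1-\e^2h_1T+\e^2h_2\big)Q_M,\\
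-\e^2J\Vd&\simeq-\e^2\Vd Q_M .
\end{align*}
The sum is $\e^2\big(F+\frac12[T,h_1]-\Vd\big)Q_M$, and
$\frac12[T,h_1]-\Vd=\Or(\gamma)$. Finally, $F=\Or(\ell)$, and every term of $F$
changes the photon number by one or two.
\end{proof}

\section{The effective dynamics}\label{effective}

Put $\Delta_t=U_t-D_t$, and recall that $D_t$ commutes with $Q_M$.

\begin{theorem}\label{thm:evol}
For every $M\geq0$,
\begin{align}
U_tJ-JD_t&=\Or(\gamma|t|),&
Q_M(U_tJ-JD_t)&=\Or\big(\gamma^2(|t|+t^2)\big),\label{a}\\
\Delta_tQ_M,\ Q_M\Delta_t&=\Or\big(\gamma(1+|t|)\big),&
Q_M\Delta_tQ_M&=\Or\big(\gamma^2(1+t^2)\big).\label{b}
\end{align}
\end{theorem}

\begin{proof}
Differentiating $U_{t-s}JD_s$ with respect to $s$ gives
\begin{equation}\label{duhamel}
U_tJ-JD_t=-i\int_0^tds\,U_{t-s}\,Y\,D_s .
\end{equation}
With $Y=\Or(\gamma)$ this proves the first part of \eqref{a}. Replacing $J$ by
$Q_M+\Or(\gamma)$ gives the bound on $\Delta_tQ_M$. The bound on
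$Q_M\Delta_t=(\Delta_{-t}Q_M)^*$ follows.

Next, apply $Q_M$ to \eqref{duhamel}. By \eqref{Yest} and what we have just
proved,
\[
Q_MU_{t-s}Y=D_{t-s}\,Q_MY+Q_M\Delta_{t-s}\,Y=\Or\big(\gamma^2(1+|t|)\big).
\]
This gives the second part of \eqref{a}. The last estimate follows from
\eqref{Jest} and the identity
\[
Q_M\Delta_tQ_M=Q_M(U_tJ-JD_t)+[Q_MJ,D_t]-Q_M\Delta_t(J-Q_M).\qedhere
\]
\end{proof}

Let $S$ be a bounded operator on $\HH_{\mathrm p}$, identified with $S\otimes1$.
It commutes with $Q_M$, so for any $\phi,\eta\in\HH$,
\begin{multline}\label{orth}
|\langle\phi+\eta,S(\phi+\eta)\rangle-\langle\phi,S\phi\rangle|\\
\leq\norm S\big(2\norm{Q_M\eta}\norm\phi+2\norm\eta\norm{Q_M^\perp\phi}
+\norm\eta^2\big).
\end{multline}
It also commutes with $\Hf$, so $D_t^*SD_t=E_t^*SE_t$. For
$\rho=|\Psi\rangle\langle\Psi|$, the difference of traces in \eqref{main} is
therefore
\[
\Err_t(\Psi):=\langle U_t\Psi,SU_t\Psi\rangle-\langle D_t\Psi,SD_t\Psi\rangle .
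\]

\begin{theorem}\label{thm:bare}
There is an $n$ such that, for all $\Psi\in\HH^n$,
\[
|\Err_t(\Psi)|\leq C\norm S\,(1+t^2)
\big(\gamma\norm\Psi_n+\norm{Q_M^\perp\Psi}_n\big)^2 .
\]
\end{theorem}

\begin{proof}
Let $\mu=\gamma\norm\Psi_n+\norm{Q_M^\perp\Psi}_n$ and
$\eta=\Delta_tQ_M\Psi+\Delta_tQ_M^\perp\Psi$. By \eqref{b},
$\norm\eta\leq C(1+|t|)\mu$ and $\norm{Q_M\eta}\leq C(1+t^2)\gamma\mu$. Apply
\eqref{orth} with $\phi=D_t\Psi$.
\end{proof}

Only the right-hand side depends on $\sigma$. We may thus choose $\sigma=\e^2$,
which gives the result for bare states announced in the introduction.

\section{The dressed states}\label{dressed}

\begin{lemma}\label{lem:U}
The operator $\UU$ is unitary, and $\UU=1+\e B+\Or(\gamma^2)$ with
$\e B=\Or(\gamma)$, both terms being of order $0$. Moreover, the following
estimates hold with every order:
\begin{gather}
\Zb\chi(H)=\Or(\e),\qquad \Zb Q_MD_t\chi(H)=\Or(\e),\label{low}\\
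(\UU^*Q_M-J)\,D_t\,\UU\chi(H)=\Or(\gamma^2).\label{UJ}
\end{gather}
\end{lemma}

\begin{proof}
Each term of $B=ZT_L+T_LZ-ZT_LZ$ contains a factor $Z$. By lemmas \ref{lem:dyn}
and \ref{lem:T}, $B$ is skew-adjoint and $\Or(\ell)$ of order $0$. So $\UU$ is
unitary, and
\begin{equation}\label{series}
\UU=\sum_{m\geq0}c_m(\e B)^m,\qquad c_0=c_1=1,\quad 0\leq c_m\leq1 .
\end{equation}
The series converges on $\HH^n$ for small $\e$, because $\gamma\to0$.

For \eqref{low}, use \eqref{diff} to replace $Z$ by $\zeta(\HD)$ and $\chi(H)$
by $\chi(\HD)$. The resulting expressions vanish, since $(1-\zeta)\chi=0$. The
order is arbitrary because $\chi(H)=\chi(H)\chi_1(H)$ for a suitable
$\chi_1\in C_0^\infty(\R)$.

Since $M<L$, we have $T_LQ_M=TQ_M$. Hence
\[
\UU^*Q_M-J=\e\Zb T_L\,\Zb Q_M+\Or(\gamma^2).
\]
Here $\e\Zb T_L=\Or(\gamma)$, and $\Zb Q_MD_t\UU\chi(H)=\Or(\gamma)$ by
\eqref{low}. This proves \eqref{UJ}.
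\end{proof}

\begin{theorem}[Almost invariance]\label{thm:inv}
Estimate \eqref{inv} holds, with $C$ independent of $L$ and $M$.
\end{theorem}

\begin{proof}
In this proof $\gamma$ stands for $\sqrt{L+1}\,\gamma$. By lemma
\ref{lem:field}, this accounts for all the dependence on $L$.

Let $h_L=Q_{\leq L}h_1Q_{\leq L}$. Lemma \ref{lem:T} gives
$[H,T_L]=h_L+\Or(\gamma)$, and $[H,Z]=[H-H^\sigma,Z]$ is $\Or(\e)$ of every
order. Therefore
\[
[H,B]=h_L-\Zb h_L\Zb+\Or(\gamma),
\]
and this operator is $\Or(1)$ of order $0$. On $\HH^n$, the norm of
$[H,(\e B)^m]$ is then at most $Cm\e(C\gamma)^{m-1}$. By \eqref{series},
$[H,\UU]=\e[H,B]+\Or(\e\gamma)$, and so
\[
\UU H\UU^*=H-[H,\UU]\UU^*
=H_0+\e(h_1-h_L)+\e\Zb h_L\Zb+\Or(\e\gamma).
\]
The first two terms commute with $Q_M$. Hence
$[H,P_M]=\e[\Zb h_L\Zb,Q_M]+\Or(\e\gamma)$, and \eqref{low} gives
$\norm{[H,P_M]\chi(H)}\leq C\e\gamma$. The claim follows from
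\[
[U_t,P_M]\chi(H)=-\frac i\e\int_0^tds\,U_{t-s}\,[H,P_M]\chi(H)\,U_s .\qedhere
\]
\end{proof}

\begin{theorem}[Effective dynamics]\label{thm:main}
Estimate \eqref{main} holds for every $M<L$ and $t\in\R$.
\end{theorem}

\begin{proof}
Diagonalizing $\rho_0$, it suffices to bound $\Err_t(\Psi_0)$ for
$\Psi_0=P_M\chi(H)\Psi$ and $\norm\Psi=\norm S=1$. Since $P_M=Q_M+\Or(\gamma)$,
we have $\Psi_0=\Or(1)$ and $Q_M^\perp\Psi_0=\Or(\gamma)$. Theorem
\ref{thm:bare} gives $|\Err_t(\Psi_0)|\leq C\gamma^2(1+t^2)$. This is
\eqref{main} for $M\geq1$.

For $M=0$ it remains to obtain the factor $|t|$ at short times. Let
$\psi'=Q_0\UU\chi(H)\Psi$. By \eqref{UJ}, $\Psi_0=J\psi'+\Or(\gamma^2)$. By
\eqref{diff}, $\Delta_t=\Or(|t|)$, so the sesquilinear form associated with
$\Err_t$ is bounded by $C|t|$ on $\HH^2$. Hence
\[
|\Err_t(\Psi_0)-\Err_t(J\psi')|\leq C\gamma^2|t| .
\]
On the vacuum $D_t\psi'=E_t\psi'$, and therefore
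\[
\eta:=U_tJ\psi'-E_tJ\psi'=(U_tJ-JD_t)\psi'
+\frac i\e\int_0^tds\,E_{t-s}[\Heff,J]E_s\psi' .
\]
The operator $[\Heff,T]=\e K+\e^2[\Vd,T]$ is $\Or(\gamma)$ and changes the
photon number. Since $XQ_0=0$, we have
$\e^{-1}[\Heff,J]=-[\Heff,T]Q_0+\Or(\gamma^2)$. Together with \eqref{a}, this
gives
\[
\norm\eta\leq C\gamma|t|,\qquad \norm{Q_0\eta}\leq C\gamma^2(|t|+t^2).
\]
Now apply \eqref{orth} with $\phi=E_tJ\psi'$, for which
$\norm{Q_0^\perp\phi}\leq C\gamma$. We get
$|\Err_t(J\psi')|\leq C\gamma^2(|t|+t^2)$.
\end{proof}

\begin{theorem}[Radiated piece]\label{thm:rad}
The vector $\Psi_{\mathrm{rad}}(t)$ is given by \eqref{rad}, with the error
stated there.
\end{theorem}

\begin{proof}
Let $M=0$, $\norm\Psi=1$ and $\psi_s=e^{-is\Hp/\e}\psi$. As before, put
$\psi'=Q_0\UU\chi(H)\Psi$, so that $\psi'=\psi\otimes\Omega+\Or(\gamma)$. By
\eqref{UJ}, $JD_t\psi'$ lies within $\Or(\gamma^2)$ of the range of $P_0$, and
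\[
\Psi_{\mathrm{rad}}(t)=(1-P_0)(U_tJ-JD_t)\psi'+\Or(\gamma^2).
\]
Insert $Y=\e FQ_0+\Or(\gamma^2)$ into \eqref{duhamel}. The range of $FQ_0$
consists of states with one or two photons, so \eqref{b} for $M=1,2$ lets us
replace $U_{t-s}$ by $D_{t-s}$. Next replace $\HD$ by $H_0$, using \eqref{diff},
and $\psi'$ by $\psi\otimes\Omega$. Each step costs a factor $\gamma(1+|t|)$ in
a term of size $\gamma|t|$. Thus
\begin{equation}\label{integral}
(U_tJ-JD_t)\psi'=-i\e\int_0^tds\,e^{-i(t-s)H_0/\e}F(\psi_s\otimes\Omega)
+\Or\big(\gamma^2(1+t^2)\big).
\end{equation}
The integral has no vacuum component and $P_0=Q_0+\Or(\gamma)$. So the
right-hand side also equals $\Psi_{\mathrm{rad}}(t)$, with the same error.

At given photon momenta, of total energy $w$, the vector
$F(\psi_s\otimes\Omega)$ is a sum of terms $A\psi_s$ with $A$ acting on
$\HH_{\mathrm p}$. Estimating directly if $w\leq\e$, and integrating by parts
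once if $w>\e$, we get
\begin{equation}\label{parts}
\Big\lVert\int_0^tds\,e^{is(w+\Hp)/\e}A\psi_s\Big\rVert
\leq\frac{C\e(1+|t|)}{w+\e}\,\nu(A),
\end{equation}
where $\nu(A)=\sup_{|s|\leq|t|}\big(\norm{A\psi_s}
+\e^{-1}\norm{[\Hp,A]\psi_s}\big)$.

The term $\sum_jq_j\Phi_j\cdot\nabla_jV$ of $F$ gives
\[
A=\frac{i}{\sqrt2}\,\frac{\hat\varphi_\sigma}{|k|^{3/2}}\sum_jq_j\,
e^{-ik\cdot x_j}\,\pol\cdot\nabla_jV .
\]
With $e^{-ik\cdot x_j}$ replaced by $1$, its contribution to \eqref{integral} is
exactly \eqref{rad}. To bound the difference, note that
$e^{-ik\cdot x_j}-1$ and its derivatives are at most $C|k|(1+|x_j|)$.
Integrating $\frac i\e[\Hp,x_j]=p_j/m_j$ gives
\begin{equation}\label{position}
\norm{x_j\psi_s}_1\leq C\big(\norm{x_j\psi}_1+|s|\,\norm\psi_2\big).
\end{equation}
So the difference has
$\nu\leq C|k|^{-1/2}\big(1+|t|+\sum_j\norm{x_j\psi}_1\big)$.

The other terms of $F$ are polynomials in the momenta and spins, multiplied by
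plane waves. They have $\nu\leq C|k|^{-1/2}$ for one photon and
$\nu\leq C|k_1|^{-1/2}|k_2|^{-1/2}$ for two. After division by $w+\e$, these two
functions have $L^2$ norm at most $C\ell$ below the cutoff $\Lambda$. The claim
follows from \eqref{parts}.
\end{proof}

\appendix
\section{The form of the error terms}\label{app}

We prove the two negative statements of remark \ref{rem:compare}. The theorems
above do not depend on this appendix.

Take $\sigma=\e^5$, which is admissible in \cite{Ten}, and let $\chi=1$ on
$[-\norm V_\infty,\norm V_\infty+\Lambda]$. Let $u\in\HH_{\mathrm p}$ be a
normalized Gaussian times a fixed spinor. We use $\Psi=u\otimes\Omega$ for
$M=0$, and $\Psi=u\otimes g$ with $g=f^1/\norm{f^1}$ for $M=1$. These vectors do
not depend on $\e$, so $p_j\Psi=\Or(\e)$. Likewise, the norms of
$(H-V-\Hf)e^{i\tau(V+\Hf)}\Psi$ are bounded by $\e$ times a polynomial in
$|\tau|$. The argument for \eqref{diff} then gives
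$\chi(H)\Psi=\chi(V+\Hf)\Psi+\Or(\e)=\Psi+\Or(\e)$. Hence
\[
\Psi_0:=P_M\chi(H)\Psi=\Psi+\Or(\gamma).
\]

\paragraph{Short times for $M=1$.}
Let $N=1$ and $e_1\neq0$. The function $w(x_1)=\langle g,Wg\rangle_{\FF}$ is
bounded with all its derivatives, positive at $0$, and tends to zero at
infinity. So its variance $\theta$ in the state $u$ is positive. Let
\[
u'=u+i\big(w-\langle u,wu\rangle\big)u,\qquad S=|u'\rangle\langle u'| .
\]
With $A=h_1+\e h_2-\e\Vd$, we have
\[
\frac{d}{dt}\Err_t(\Psi_0)\Big|_{t=0}
=-2\operatorname{Im}\langle\Psi_0,AS\Psi_0\rangle .
\]
Since $p_1u'=\Or(\e)$, we have $AS=\Or(\e)$, and we may replace $\Psi_0$ by
$\Psi$ at a cost $\Or(\e\gamma)$. Then only the part $\e W-\e\Vd$ of $A$
contributes, and $\Vd u'=\Or(\e^2)$. The derivative is therefore
\[
-2\e\operatorname{Im}\big(\langle u,wu'\rangle\langle u',u\rangle\big)
+\Or(\e\gamma)=-2\e\theta+\Or(\e\gamma).
\]
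If \eqref{old} held uniformly as $t\to0$, it would be $\Or(\e^{3/2})$.

\paragraph{The logarithm for $M=0$.}
Let $N=2$, $e_1e_2\neq0$ and $q_1\neq q_2$. Put
$\psi'=Q_0\UU\chi(H)\Psi=\Psi+\Or(\gamma)$ and $u_t=e^{-it\Hp/\e}u$. Then
$p_j\psi'=\Or(\gamma)$, so $\Psi_0=J\psi'+\Or(\gamma^2)=\psi'+\Or(\gamma^2)$.
Fix $t>0$. Regard $E_t\psi'$ as a vector of $\HH_{\mathrm p}$, and let $S$
project on its orthogonal complement. Then
\[
\Err_t(\Psi_0)=\norm{SU_t\Psi_0}^2+\Or(\gamma^4).
\]

Let $\Pi$ project on the one-photon states with $|k|>\e$. By \eqref{integral}
and \eqref{parts}, with $\nu\leq C|k|^{-3/2}$, we have
$\norm{\Pi(U_tJ-JD_t)\psi'}\leq C\e$. So, up to errors of norm $\Or(\e)$,
\[
\Pi U_t\Psi_0\simeq-\e\,\Pi TE_t\psi'\simeq
\frac{\e}{\sqrt2}\,\frac{\hat\varphi\,1_{|k|>\e}}{|k|^{3/2}}\,
\pol\cdot\sum_jq_jp_ju_t .
\]
In the last step we used \eqref{position} to replace $e^{-ik\cdot x_j}$ by $1$.
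Integrating over $k$, we get
\[
\norm{SU_t\Psi_0}\geq c\,\e\sqrt{\log\e^{-1}}\;
\Big\lVert S\sum_jq_jp_ju_t\Big\rVert-C\e .
\]

Now $S=1-|u_t\rangle\langle u_t|+\Or(\gamma)$ in norm. With
$\mathbf a=(q_2-q_1)\nabla_1V$,
\[
e^{it\Hp/\e}\sum_jq_jp_ju_t=\sum_jq_jp_ju+\int_0^tds\,\ddot{\mathcal D}(s)u
=t\,\mathbf au+\Or(t^2+\e).
\]
The function $\mathbf a$ is not constant, so $\mathbf au$ has a nonzero
component orthogonal to $u$. For a small fixed $t$ we conclude that
$\Err_t(\Psi_0)\geq c'\e^2\log\e^{-1}$ as $\e\to0$.

Thus the logarithm in \eqref{main} cannot be replaced by its square root. Here
$S$ depends on $\e$, but by the uniform boundedness principle the bound with the
square root also fails for some fixed $S$.

\end{document}
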